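\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cla}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Effective exponential drift: a short proof]
{A Short Proof of the Effective Exponential Drift on Minimal Strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

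\begin{abstract}
We give a short proof of a theorem of Tang on the stratum
$\cH_1(2g-2)$: an expanding horocycle has discretized dimension almost
$1$ transverse to its $\SL_2(\R)$-orbit, unless it starts very close to
a surface with non-elementary Veech group. In genus two that surface
generates a Teichm\"uller curve of controlled discriminant.

The proof consists of a closing lemma, obtained from a spectral
projection and a count of pairs, and an energy inequality for finite
subsets of a fixed compact set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Fix $g\geq 2$ and $\alpha=(2g-2)$. The group $G=\SL_2(\R)$ acts on the
stratum $\cH_1(\alpha)$ of area one translation surfaces of genus $g$
with a single zero. Put
\[
a_t=\begin{bmatrix}e^{t/2}&0\\0&e^{-t/2}\end{bmatrix},\qquad
u_r=\begin{bmatrix}1&r\\0&1\end{bmatrix},\qquad
B_G(\beta)=\{h\in G:|h-I|\leq\beta\}.
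\]
We write $\ell(x)$ for the length of a shortest saddle connection on
$x$, $\|\cdot\|_x$ for the Avila--Gou\"ezel--Yoccoz (AGY) norm, and $d$
for the associated metric.

The real and imaginary parts of the holomorphic form of $x$ span the
\emph{tautological plane} $P_x$ in real cohomology. Its symplectic
complement is $H^\perp(x)$, and
$H^\perp_{\mathbb C}(x)=H^\perp(x)\oplus iH^\perp(x)$ is transverse to
the $G$-orbit of $x$. For small $w\in H^\perp_{\mathbb C}(x)$, we denote
by $x+w$ the surface obtained by adding $w$ to the periods of $x$ and
rescaling to area one.

\begin{thm}\label{thm:main}
There are $\eta_0,C_0>0$, depending only on $\alpha$, with the following
property. Let $\epsilon\in(0,\frac1{10})$, $\gamma\in(0,1)$, $N\geq1$
and $x_0\in\cH_1(\alpha)$, and put
\[
\varkappa=C_0N,\qquad \kappa_1=\frac{\epsilon}{8g}.
\]
There is $t_1=t_1(\gamma,\epsilon,\alpha,\ell(x_0))$ such that, whenever
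$0<\kappa\leq\kappa_1$ and $t\geq t_1$, one of the following holds.
\begin{enumerate}[\ \ (1)]
\item There are a point $x_1$ with $\ell(x_1)\geq\eta_0$ and a finite
set $F\subset H^\perp_{\mathbb C}(x_1)$, with $0\in F$ and
$\#F\geq e^{t/2}$, such that every $w\in F$ satisfies
\begin{gather}
\|w\|_{x_1}<e^{-\kappa t},\qquad
d(x_1+w,\,a_{\varkappa t}u_{[0,1]}x_0)<e^{-\kappa t},\label{eq:near}\\
x_1+w\in B_G(e^{-\kappa t})\,a_{\varkappa t}u_{[0,1]}x_0,
\label{eq:on}\\
\sum_{w'\in F\setminus\{w\}}\|w-w'\|_{x_1}^{-\gamma}
\leq(\#F)^{1+\epsilon}.\label{eq:dim}
\end{gather}
\item There is $y\in\cH_1(\alpha)$ with $d(y,x_0)\leq e^{-Nt}$ whose
Veech group is non-elementary. If $\alpha=(2)$, then $y$ generates a
Teichm\"uller curve of discriminant at most $e^{5t}$.
\end{enumerate}
\end{thm}

Taking $N_0=\max\{5,\eta_0^{-1}\}$ gives Tang's main theorem
\cite[Theorem 1.1]{Tang}, and also its more precise form
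\cite[Theorem 8.1]{Tang}. (In genus one, (2) holds with $y=x_0$.) The
inclusion \eqref{eq:on} belongs to the more precise form, and it carries
the dynamical content: without it, one could take for $F$ an arithmetic
progression next to a single point of the horocycle. Our $\varkappa$ is
linear in $N$ and independent of $\gamma$, and our $\kappa_1$ is
independent of both.

Tang's theorem is an effective counterpart of the exponential drift of
Benoist--Quint \cite{BQ} and Eskin--Mirzakhani \cite{EM}. Its proof
follows a scheme of Lindenstrauss--Mohammadi \cite{LM} and
Lindenstrauss--Mohammadi--Wang \cite{LMW}: a closing lemma gives some
transverse dimension, and a Margulis function raises it. We keep this
scheme, and we take from \cite{LM} the idea of localizing to boxes that
are thin in the contracted direction of $G$.

In the first step, we replace an approximate solution of an integral
linear system by an exact one. This device is from
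Einsiedler--Margulis--Venkatesh \cite[\S13]{EMV} and is also used in
\cite{Tang}. Rached \cite{Rached} proved a related closing lemma in
$\cH_1(2)$ by another method. We apply the device to the projection onto
$P_x$, and recover a plane by taking a spectral projection. The
discriminant is read off from McMullen's endomorphism $\psi+\psi^{-1}$
\cite{Mc03}. Consequently we do not need the semisimplicity theorem, the
heights, or the effective density of homogeneous periodic orbits that
enter \cite{Tang}.

In the second step, the source of expansion is Forni's bound on the
Hodge norm, used as in Eskin--Mirzakhani--Mohammadi \cite{EMM} and
\cite{Tang}. The iteration in \cite{LM,Tang} runs a random walk on
thickened pieces of orbits, for times proportional to $\epsilon t$. We
instead move a finite set of points of the horocycle itself, in steps of
bounded length, and discard the points that leave one compact set.

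Besides basic facts on period coordinates and Fuchsian groups, we use
three results, stated as Theorems \ref{thm:forni}, \ref{thm:mcm} and
\ref{thm:mw}. No result of \cite{Tang} is used.

\subsection{Outline of Theorem \ref{thm:main}}
A point $x$ has about $e^m$ \emph{children} $a_mu_rx$ in a fixed compact
set, with $r$ on a grid of mesh $e^{-m}$.

Consider first the children at time $t$. If few pairs of them are
transversally very close, then about $e^{0.9t}$ of them are separated.
Otherwise the mapping classes given by the close pairs almost preserve
$P_x$, so they exactly preserve $P_y$ for some nearby $y$. An elementary
Veech group of $y$ can account for only $O(te^t)$ pairs, and we arrive
at alternative (2).

Next let $S$ be a finite set of small diameter. Its children at time $m$
fall into $O(e^m)$ thin slabs. Two children in one slab can be
transversally very close only if they inherit this from their parents,
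and inherited separations expand on average. So some slab contains
$\gg\#S$ children whose normalized $\gamma$-energy has dropped by a
factor exponential in $m$, up to an additive constant. The loss of
cardinality does not depend on $m$. Hence iteration with a large
constant $m$ makes the energy bounded and keeps $e^{0.8t}$ points. Only
at the end do we slide these points along $G$ onto one transversal.

\subsection{Structure of the paper}
Section \ref{sec:prelim} sets up coordinates and constructs the
children. Section \ref{sec:closing} contains the closing lemma, and
Section \ref{sec:margulis} the energy inequality and the proof of
Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We use $|\cdot|$ for the Euclidean norm of a vector and the operator
norm of a matrix. Constants in $\ll$, $\asymp$ and $O(\cdot)$ depend
only on $\alpha$, unless a subscript or the text says otherwise. Note
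that $|h^{-1}|=|h|$ for $h\in G$, and $|a_mu_r|^2\leq3e^m$ for $m\geq0$
and $r\in[0,1]$.

\subsection{Translation surfaces}
We work in the space $\cT$ of marked area one surfaces of type $\alpha$,
a manifold of dimension $4g-1$. The mapping class group $\Mod$ acts on
it properly discontinuously on the right, commuting with $G$. Let
$\Gamma<\Mod$ be the level three subgroup. It has finite index and is
torsion-free \cite[Chapter 6]{FM}, so it acts freely. For small
$\eta>0$, the set $\{\ell\geq\eta\}$ is compact modulo $\Gamma$.

As there is a single zero, relative and absolute cohomology agree. We
identify them with the row vectors $\R^{2g}$, with intersection matrix
$J$, and a complex class with the $2\times2g$ matrix of its real and
imaginary parts. Let $\Phi_x$ be the period matrix of $x\in\cT$. Writing
$\phi$ also for the image of $\phi\in\Gamma$ in $\Sp_{2g}(\Z)$, we have
$\Phi_{hx\phi}=h\Phi_x\phi$.

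For a $2\times 2g$ matrix $p$, put $p^*=Jp^{\mathsf T}J_2^{-1}$, where
$J_2=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. Then
$pp^*=\Area(p)I$ and $(hp\phi)^*=\phi^{-1}p^*h^{-1}$ for $h\in G$. For
$x,y\in\cT$ define
\[
\Pi_x=\Phi_x^*\Phi_x,\qquad A(x,y)=\Phi_y\Phi_x^*,\qquad
w(x,y)=\Phi_y(I-\Pi_x).
\]
Thus $\Pi_x$ is the projection onto $P_x$ along $H^\perp(x)$, the rows
of $w(x,y)$ lie in $H^\perp(x)$, and
\begin{equation}\label{eq:split}
\Phi_y=A(x,y)\Phi_x+w(x,y),\qquad \det A(x,y)+\Area(w(x,y))=1.
\end{equation}
For $h,k\in G$ and $\phi\in\Gamma$, the definitions give
\begin{equation}\label{eq:equiv}
\begin{gathered}
\Pi_{hx\phi}=\phi^{-1}\Pi_x\phi,\qquad
A(hx\phi,ky\phi)=kA(x,y)h^{-1},\\
w(hx\phi,ky\phi)=k\,w(x,y)\,\phi.
\end{gathered}
\end{equation}

\subsection{The AGY norm}
The norm $\|w\|_x$ is the supremum, over the saddle connections of $x$,
of the ratio of $|w|$ to $|\Phi_x|$ evaluated on the saddle connection.
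It depends continuously on $x$ and defines a $\Mod$-invariant Finsler
metric $d$; see \cite[\S2.2]{AGY}. Directly from the definition,
\begin{equation}\label{eq:lip}
d(hx,hy)\leq|h|^2d(x,y),\qquad
d(x,kx)\ll|k-I|\quad\text{for $k$ near $I$}.
\end{equation}
The following hold uniformly for $x$ in a compact subset of $\cT$. We
have $\|\cdot\|_x\asymp|\cdot|$. The period map is a bi-Lipschitz
homeomorphism from a ball of definite radius about $x$ onto a
neighborhood of definite size of $\Phi_x$ among matrices of area one.
Finally,
\begin{equation}\label{eq:free}
d(x,x\phi)\gg1\qquad\text{for all }\phi\in\Gamma\setminus\{1\}.
\end{equation}

\begin{lem}\label{lem:align}
Let $x$ lie in a compact set $\cC\subset\cT$, and let $d(x,y)$ be small
in terms of $\cC$. Put $h=h(x,y)=A(x,y)/\sqrt{\det A(x,y)}\in G$. Then,
with constants depending on $\cC$,
\begin{gather*}
|A(x,y)-I|+|h-I|+|w(x,y)|\ll d(x,y),\\
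|w(x,y)|\asymp|\Pi_x-\Pi_y|\asymp d(hx,y).
\end{gather*}
\end{lem}

\begin{proof}
Write $A=A(x,y)$ and $w=w(x,y)$. The first line holds because
$A(x,x)=I$ and $w(x,x)=0$. Since $w=\Phi_y(\Pi_y-\Pi_x)$ and
$\Pi_x=\Pi_{hx}$, we have $|w|\ll|\Pi_x-\Pi_y|\ll d(hx,y)$. By
\eqref{eq:split}, $|A-h|\ll|w|^2$, and so
$d(hx,y)\ll|\Phi_y-h\Phi_x|\ll|w|$.
\end{proof}

\subsection{The Hodge norm}
Let $\|v\|^{\mathrm H}_x$ be the Hodge norm of $v\in\R^{2g}$. It depends
continuously on the marked Riemann surface underlying $x$, and
$\|v\phi\|^{\mathrm H}_{x\phi}=\|v\|^{\mathrm H}_x$.

\begin{thm}[{Forni \cite[\S2]{Forni}; see also \cite[\S2]{FMZ}}]
\label{thm:forni}
There is a continuous function $\Lambda^+:\cH_1(\alpha)\to[0,1)$ such
that, for $x\in\cT$ and $v\neq0$,
\[
\Bigl|\frac{d}{ds}\log\|v\|^{\mathrm H}_{a_sx}\Bigr|\leq
\begin{cases}
\frac12&\text{always},\\
\frac12\Lambda^+(a_sx)&\text{if }v\in H^\perp(x).
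\end{cases}
\]
\end{thm}

\subsection{Veech groups and Teichm\"uller curves}
For $y\in\cT$, let
\[
V_y=\{k\in G:ky=y\psi\text{ for some }\psi\in\Gamma\}.
\]
This is a subgroup of the Veech group of $y$. The homomorphism
$k\mapsto\psi$ is injective, because $k\Phi_y=\Phi_y$ forces $k=I$. So
$V_y$ is torsion-free. By \eqref{eq:lip} and \eqref{eq:free}, we have
$|k-I|\gg_\cC1$ for $k\in V_y\setminus\{I\}$ when $y$ lies in a compact
set $\cC$.

\begin{lem}\label{lem:elem}
If $y\in\cC$ and $V<V_y$ is elementary, then for $T\geq2$,
\[
\sum_{k\in V,\ |k|\leq T}|k|^{-1}\ll_\cC\log T.
\]
\end{lem}

\begin{proof}
Being discrete, torsion-free and elementary, $V$ is trivial or is
generated by an element $k$ with real eigenvalues $\lambda^{\pm1}$. Let
$k^\circ$ be the traceless part of $k$. Then $|k^\circ|\gg_\cC1$, since
otherwise $k^2\neq I$ would be too close to $I$. For $n\geq1$,
\[
(k^n)^\circ=(\lambda^{n-1}+\lambda^{n-3}+\dots+\lambda^{1-n})\,k^\circ,
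\]
and the coefficient has absolute value at least $n$. Hence
$|k^{\pm n}|\gg_\cC n$, which gives the bound.
\end{proof}

In the rest of this subsection $g=2$. Let $\mathcal O_y$ be the ring of
integer matrices of the form $\tau\Pi_y+\tau'(I-\Pi_y)$ with
$\tau,\tau'\in\R$. These are the self-adjoint endomorphisms of the
Jacobian for which the form of $y$ is an eigenform.

\begin{thm}[{McMullen \cite{Mc03,Mc05}}]\label{thm:mcm}
A surface $y$ in $\cH_1(2)$ generates a Teichm\"uller curve if and only
if $\mathcal O_y\neq\Z I$. In that case $\mathcal O_y$ is a quadratic
order, and its discriminant $D_y$ is the discriminant of the curve.
\end{thm}

A generator of $\mathcal O_y$ has eigenvalues $(b\pm\sqrt{D_y})/2$ with
$b\in\Z$. Therefore $\sqrt{D_y}\,(2\Pi_y-I)$ is an integer matrix, and
every non-scalar element of $\mathcal O_y$ has
$(\tau-\tau')^2\geq D_y$.

\begin{lem}\label{lem:disc}
If $k\in V_y$ is hyperbolic, then $y$ generates a Teichm\"uller curve
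with $D_y\leq4(\tr k)^2$.
\end{lem}

\begin{proof}
After moving $y$ in its $G$-orbit, we may assume that $k=\pm a_m$ with
$m>0$. Let $ky=y\psi$. The symplectic matrix $\psi$ preserves the planes
$P_y$ and $H^\perp(y)$, with determinant one on each. So
$\psi+\psi^{-1}=\tau\Pi_y+\tau'(I-\Pi_y)$, where $\tau=\tr k$ and
$\tau'$ is the trace on $H^\perp(y)$. For nonzero $v\in H^\perp(y)$,
Theorem \ref{thm:forni} gives
\[
\|v\|^{\mathrm H}_y=\|v\psi\|^{\mathrm H}_{a_my}
>e^{-m/2}\|v\psi\|^{\mathrm H}_y .
\]
Hence $|\tau'|<2\cosh(m/2)=|\tau|$. Thus $\psi+\psi^{-1}$ is a
non-scalar element of $\mathcal O_y$, and
$D_y\leq(\tau-\tau')^2\leq4\tau^2$.
\end{proof}

\subsection{Nondivergence}

\begin{thm}[{Minsky--Weiss \cite[Theorem 6.3]{MW}; see also
\cite[Theorem 5.1]{CWY}}]\label{thm:mw}
There are $C,\nu,\rho_0>0$ with the following property. Let $x\in\cT$
and $T>0$, and suppose that each saddle connection of $x$ has length at
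least $\rho_0$ on $u_rx$ for some $r\in[0,T]$. Then, for
$0<\eta<\rho_0$, the set $\{r\in[0,T]:\ell(u_rx)<\eta\}$ has measure at
most $C\eta^\nu T$.
\end{thm}

Fix a small $\eta_0<\rho_0/2$ with $C(2\eta_0)^\nu\leq\frac1{100}$, and
a compact set $K\subset\cT$ with $K\Gamma=\{\ell\geq\eta_0\}$. Put
$\sigma=\frac1{10}(1-\max_K\Lambda^+)>0$.

Fix also $\delta\in(0,\frac12)$, small in terms of $K$. The conditions
on $\delta$ all ask that a quantity of size $O(\delta)$ be less than a
constant determined by $K$. In those estimates the implied constants
depend on $K$ alone, and not on $\delta$.

\begin{defn}
Let $x\in\cT$ and $m\geq1$. Call $r\in e^{-m}\Z\cap[0,\delta]$
\emph{good} if there is $\phi\in\Gamma$ with
\begin{equation}\label{eq:good}
a_mu_rx\phi\in K,\qquad
|v\phi|\geq e^{(\sigma-\frac12)m}|v|\quad\text{for all }v\in H^\perp(x).
\end{equation}
For each good $r$ fix one such $\phi$, and call $a_mu_rx\phi$ a
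\emph{child of $x$ at time $m$}. Children are indexed and counted by
$r$. A \emph{descendant at time $T$} is the end of a chain of children
whose times add up to $T$.
\end{defn}

Since $a_mu_r\,a_Tu_s=a_{m+T}u_{s+e^{-T}r}$ and
$\delta\sum_{j\geq0}e^{-j}\leq1$, every descendant of $x$ at time $T$
lies in $a_Tu_{[0,1]}x\Gamma$.

\begin{lem}\label{lem:children}
For each compact $\cC\subset\cT$ there is $m_0(\cC)\geq1$ such that
every $x\in\cC$ has at least $\delta e^m/2$ children at every time
$m\geq m_0(\cC)$. They satisfy $|\phi^{\pm1}|\ll_\cC e^{m/2}$.
\end{lem}

\begin{proof}
A saddle connection of $x$ with holonomy $\xi$ satisfies
\[
\max_{r\in[0,\delta]}|a_su_r\xi|\gg\delta e^{s/2}\ell(x).
\]
So for large $m$ and $s\in[m/2,m]$, Theorem \ref{thm:mw} applies to
$a_sx$ with $T=\delta e^s$. It shows that $\ell(a_su_rx)\geq2\eta_0$ for
at least $99\%$ of $r\in[0,\delta]$. By Markov's inequality, for at
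least $97\%$ of $r$ this bound holds both at $s=m$ and for at least half
of $s\in[m/2,m]$.

Round these $r$ down to the grid $e^{-m}\Z$. This moves $a_su_rx$ by
some $u_\theta$ with $|\theta|\leq1$, so it changes $\ell$ by a factor
of at most $2$. We obtain at least $\delta e^m/2$ grid points $r$ for
which $a_su_rx\in K\Gamma$ at $s=m$ and for a set of $s\in[0,m]$ of
measure at least $m/4$. Choose $\phi$ with $a_mu_rx\phi\in K$. We have
\[
|v\phi|\asymp\|v\|^{\mathrm H}_{a_mu_rx},\qquad
|v|\asymp_\cC\|v\|^{\mathrm H}_{u_rx}.
\]
By Theorem \ref{thm:forni}, the ratio of the two Hodge norms lies in
$[e^{-m/2},e^{m/2}]$, and it is at least $e^{-m/2+5\sigma m/4}$ if
$v\in H^\perp(x)$. The first bound, which holds for any child, gives
$|\phi^{\pm1}|\ll_\cC e^{m/2}$. The second gives \eqref{eq:good} for
large $m$.
\end{proof}

\begin{lem}[Drift]\label{lem:drift}
Let $w\in H^\perp_{\mathbb C}(x)$. There is $s_w\in[0,1]$ such that, for
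every child $a_mu_rx\phi$ of $x$ and every $s\in[0,1]$,
\[
|a_mu_sw\phi|\geq\tfrac18e^{\sigma m}\bigl(|s-s_w|+e^{-m}\bigr)|w|.
\]
\end{lem}

\begin{proof}
Let $w_1,w_2$ be the rows of $w$, and let $s_w$ minimize $|w_1+sw_2|$ on
$[0,1]$. Put $\mu=\max\{|w_1+sw_2|,e^{-m}|w_2|\}$. The rows of
$a_mu_sw\phi$ are $e^{m/2}(w_1+sw_2)\phi$ and $e^{-m/2}w_2\phi$, so
$|a_mu_sw\phi|\geq e^{\sigma m}\mu$ by \eqref{eq:good}. By minimality,
$|s-s_w||w_2|\leq2\mu$. As $|w|\leq|w_1+sw_2|+2|w_2|$, we get
$(|s-s_w|+e^{-m})|w|\leq2\mu+6\mu$.
\end{proof}

\section{Effective closing}\label{sec:closing}

We begin by turning an almost invariant plane into an invariant one.

\begin{lem}\label{lem:plane}
Let $x$ lie in a compact set $\cC$, and let $\Psi\subset\Sp_{2g}(\Z)$ be
a set of matrices with
\[
|\psi|\leq L,\qquad|\psi\Pi_x-\Pi_x\psi|\leq\varepsilon
\qquad(\psi\in\Psi),
\]
where $L\geq1$. If $L^{4g^2}\varepsilon$ is small in terms of $\cC$,
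there is $y\in\cT$ with $d(x,y)\ll_\cC L^{4g^2}\varepsilon$ and
$P_y\psi=P_y$ for all $\psi\in\Psi$.
\end{lem}

\begin{proof}
The conditions $\psi Q=Q\psi$ are linear equations in the $4g^2$ entries
of $Q$, with integer coefficients of size $O(L)$. Choose a maximal
independent subsystem and a nonzero maximal minor of it. This minor has
absolute value at least $1$. By Cramer's rule, we can change the
corresponding entries of $\Pi_x$ by $O(L^{4g^2}\varepsilon)$ to get a
solution $Q$ of the subsystem, and hence of the whole system.

The spectral projection
\[
\Pi'=\frac1{2\pi i}\oint_{|z-1|=1/2}(zI-Q)^{-1}\,dz
\]
is real and commutes with $\Psi$. The same integral for $\Pi_x$ equals
$\Pi_x$, so $|\Pi'-\Pi_x|\ll_\cC L^{4g^2}\varepsilon$. In particular
$\Pi'$ has rank two. The matrix $\Phi_x\Pi'$ is within
$O_\cC(L^{4g^2}\varepsilon)$ of $\Phi_x$, and its rows span the
$\Psi$-invariant image of $\Pi'$. Rescaled to area one, it is the period
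matrix of the required $y$.
\end{proof}

\begin{defn}
A \emph{cluster} is a nonempty finite set $S\subset K$ of diameter at
most $\delta$ such that $w(x,y)\neq0$ for all distinct $x,y\in S$.
\end{defn}

\begin{prop}[Effective closing lemma]\label{prop:closing}
Put $N_1=4g^2+13$. Let $x$ lie in a compact set $\cC$, and let $t$ be
large in terms of $\cC$. Then one of the following holds.
\begin{enumerate}[\ \ (a)]
\item There is a cluster $S$ of children of $x$ at time $t$, with
$\#S\geq e^{0.9t}$ and $|w(z,z')|\geq e^{-N_1t}$ for all distinct
$z,z'\in S$.
\item There is $y$ with $d(x,y)\leq e^{-11t}$ whose Veech group is
non-elementary. If $g=2$, then $y$ generates a Teichm\"uller curve with
$D_y\leq e^{5t}$.
\end{enumerate}
\end{prop}

\begin{proof}
Implied constants may depend on $\cC$, except in $O(\delta)$. By Lemma
\ref{lem:children} and the compactness of $K$, there is a set $R$ of
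$\gg e^t$ good parameters whose children $x_r=a_tu_rx\phi_r$ lie in a
set of diameter at most $\delta$. Call a pair $(r,s)$ of distinct
elements of $R$ a \emph{return} if $|w(x_r,x_s)|<e^{-N_1t}$.

Suppose there are at most $t^2e^t$ returns. The graph they define on $R$
has average degree $O(t^2)$, so it has an independent set of size
$\gg e^t/t^2$. This gives (a). From now on we assume that there are more
than $t^2e^t$ returns.

\smallskip\noindent\textbf{The surface $y$.}
For a return $(r,s)$, put $\psi=\phi_s\phi_r^{-1}$. By
\eqref{eq:equiv} and Lemmas \ref{lem:align} and \ref{lem:children}, we
have $|\psi|\ll e^t$ and
\[
|\psi\Pi_x-\Pi_x\psi|=|\phi_s(\Pi_{x_r}-\Pi_{x_s})\phi_r^{-1}|
\ll e^{(1-N_1)t}.
\]
Lemma \ref{lem:plane} gives $y$ with $d(x,y)\ll e^{-12t}$ such that
$P_y\phi_s=P_y\phi_r$ for every return. In particular
$d(x,y)\leq e^{-11t}$.

Put $y_r=a_tu_ry\phi_r$, so that $d(x_r,y_r)\leq3e^{-10t}$ by
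\eqref{eq:lip}. For a return, $y_r$ and $y_s$ are $2\delta$-close and
have the same tautological plane. By Lemma \ref{lem:align}, $y_s=hy_r$
with $h=I+O(\delta)$, and we may assume $|h-I|\leq\frac12$. Thus
\[
k=k(r,s):=u_{-s}a_{-t}ha_tu_r
\]
satisfies $ky=y\psi$. Let $V<V_y$ be the group generated by the elements
$k(r,s)$.

\smallskip\noindent\textbf{$V$ is non-elementary.}
Comparing entries in $u_sku_{-r}=a_{-t}ha_t$ gives
\begin{equation}\label{eq:entries}
\begin{gathered}
|k|\ll1+|k_{21}|\ll e^t,\qquad
k_{11}+sk_{21}\in[\tfrac12,\tfrac32],\\
|k_{12}+sk_{22}-r(k_{11}+sk_{21})|\leq e^{-t}.
\end{gathered}
\end{equation}
Fix $k$. The first two relations confine $s\in[0,1]$ to an interval of
length $O(1/|k|)$, which contains $O(e^t/|k|)$ grid points. Given $s$,
the last relation leaves $O(1)$ choices for $r$. The number of returns
is therefore
\[
\ll e^t\sum_{k\in V,\ |k|\ll e^t}|k|^{-1}.
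\]
If $V$ were elementary, this would be $O(te^t)$ by Lemma \ref{lem:elem},
contrary to our assumption. So $V$ is non-elementary, and so is the
Veech group of $y$.

\smallskip\noindent\textbf{The discriminant.}
Let $g=2$. The group $V$ has no elliptic elements. If none of its
generators $k(r,s)$ is hyperbolic, then two of them, say $k$ and $k'$,
are parabolic with different fixed points. They are simultaneously
conjugate to $\pm u_p$ and $\pm u_q^{\mathsf T}$ with $pq\neq0$. The
products $kk'$ and $kk'^{-1}$ then have traces of absolute value
$|2+pq|$ and $|2-pq|$, so one of them is hyperbolic. In either case $V$
contains a hyperbolic element of norm $O(e^{2t})$. Lemma \ref{lem:disc}
gives $D_y\ll e^{4t}$, and (b) follows.
\end{proof}

\section{Margulis functions}\label{sec:margulis}

Fix $\gamma\in(0,1)$. Our Margulis function is the \emph{energy} of a
cluster,
\[
E(S)=\frac1{(\#S)^2}\sum_{x,y\in S,\ x\neq y}|w(x,y)|^{-\gamma}.
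\]

\subsection{Improving the dimension}

\begin{prop}[Energy inequality]\label{prop:energy}
There are $c=c(\alpha)\in(0,1)$ and $m_1=m_1(\alpha,\gamma)$ such that,
for every cluster $S$ and every $m\geq m_1$, there is a cluster $S'$ of
children at time $m$ of points of $S$ with
\[
\#S'\geq c\,\#S,\qquad
E(S')\leq e^{-\sigma\gamma m/2}E(S)+\delta^{-1}e^m.
\]
\end{prop}

\begin{proof}
Put $\rho=\delta e^{-m}$ and $n=\#S$. Partition $K$ into a bounded
number of pieces of diameter at most $\delta$, and choose a point $z$ in
each. For $x'$ within $O(\delta)$ of $z$, let
\[
Z(x')=A(z,x')=I+O(\delta),\qquad
\theta(x')=Z(x')_{21}/Z(x')_{22}.
\]
The function $\theta$ is Lipschitz, with a constant depending only on
$K$. Cut each piece into \emph{slabs}, on each of which $\theta$ takes
values in an interval of length $\rho$. There are $O(e^m)$ slabs in all.

Index the children of points of $S$ by pairs $(x,r)$. Call an ordered
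pair of children
\[
x'=a_mu_rx\phi,\qquad y'=a_mu_sy\psi,\qquad(x,r)\neq(y,s),
\]
\emph{close} if they lie in the same slab and $|w(x',y')|<\rho$.

\begin{cla}\label{cla:close}
For a close pair, $\phi=\psi$ and $x\neq y$, and $r$ is determined by
$(x,y,s)$.
\end{cla}

\begin{proof}[Proof of Claim \ref{cla:close}]
By Lemma \ref{lem:align}, $h=h(x',y')$ satisfies $h=I+O(\delta)$ and
$d(hx',y')\ll\rho$. Hence $|\theta(hx')-\theta(x')|\ll\rho$. Write
$Z=Z(x')$ and $Z'=Z(hx')=hZ$. Then
\[
h_{21}=(Z'Z^{-1})_{21}
=\frac{Z_{22}Z'_{22}}{\det Z}\bigl(\theta(hx')-\theta(x')\bigr)
=O(\delta e^{-m}).
\]
So $h'=a_{-m}ha_m$ is also $I+O(\delta)$. Applying $a_{-m}$ to $hx'$ and
$y'$, we get from \eqref{eq:lip} that
\[
d(h'u_rx\phi,\,u_sy\psi)\ll e^m\rho=\delta.
\]
Both $h'u_rx$ and $u_sy$ are within $O(\delta)$ of $x$. Thus
$d(x\phi,x\psi)\ll\delta$, and \eqref{eq:free} forces $\phi=\psi$.

Now \eqref{eq:equiv} applies. With $A=A(x,y)=I+O(\delta)$, it gives
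\[
a_mu_sAu_{-r}a_{-m}=A(x',y')=I+O(\delta).
\]
The upper right entry shows that
\[
r=\frac{A_{12}+sA_{22}}{A_{11}+sA_{21}}+O(\delta e^{-m}).
\]
At most one $r\in e^{-m}\Z$ satisfies this. If $x=y$, then $A=I$ and so
$r=s$, which was excluded.
\end{proof}

By the claim, \eqref{eq:equiv} and Lemma \ref{lem:drift}, a close pair
satisfies
\[
|w(x',y')|=|a_mu_sw\phi|
\geq\tfrac18e^{\sigma m}\bigl(|s-s_w|+e^{-m}\bigr)|w|>0,
\qquad w=w(x,y).
\]
In particular, the children in one slab are distinct points and form a
cluster. Let $n_j$ be the number of children in the $j$-th slab, and
$e_j$ the sum of $|w(x',y')|^{-\gamma}$ over its close pairs. Since
$\gamma<1$,
\[
\sum_{s\in e^{-m}\Z\cap[0,1]}\bigl(|s-s_w|+e^{-m}\bigr)^{-\gamma}
\ll_\gamma e^m.
\]
Each triple $(x,y,s)$ gives at most one close pair, so
\begin{equation}\label{eq:total}
\sum_je_j\ll_\gamma e^{(1-\sigma\gamma)m}n^2E(S).
\end{equation}

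On the other hand, $\sum_jn_j\geq\delta e^mn/2$ by Lemma
\ref{lem:children}, and there are $O(e^m)$ slabs. For a small
$c=c(\alpha)$, the slabs with $n_j\geq cn$ therefore contain at least
half of the children. Over these slabs,
$\sum n_j^2\geq cn\sum n_j\gg e^mn^2$. By \eqref{eq:total}, one of them
has
\[
e_j/n_j^2\ll_\gamma e^{-\sigma\gamma m}E(S).
\]
Let $S'$ be the set of children in this slab. Its pairs that are not
close contribute at most $\rho^{-\gamma}\leq\delta^{-1}e^m$ to $E(S')$.
Taking $m_1$ large absorbs the implied constant.
\end{proof}

\begin{cor}\label{cor:bounded}
Put $\varkappa_0=1+2N_1/\sigma$. Let $x$ lie in a compact set $\cC$, and
let $t$ be large in terms of $\cC$ and $\gamma$. If Proposition
\ref{prop:closing}(b) fails, there is a cluster $S$ of descendants of
$x$ at time $\varkappa_0t$ with $\#S\geq e^{0.8t}$ and
$E(S)\ll_\gamma1$.
\end{cor}

\begin{proof}
Choose $m_2=m_2(\alpha,\gamma)\geq m_1$ with
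$e^{-\sigma\gamma m_2/2}\leq\frac12$ and
$c^{(\varkappa_0-1)/m_2}\geq e^{-0.1}$. Write $(\varkappa_0-1)t=nm$ with
$n\in\mathbb N$ and $m\in[m_2,2m_2]$. Start from the cluster of
Proposition \ref{prop:closing}(a), whose energy is at most
$e^{\gamma N_1t}$, and apply Proposition \ref{prop:energy} $n$ times.
The resulting cluster has $\#S\geq c^ne^{0.9t}\geq e^{0.8t}$ and
\[
E(S)\leq e^{-\sigma\gamma nm/2}e^{\gamma N_1t}+2\delta^{-1}e^m
\leq1+2\delta^{-1}e^{2m_2}.\qedhere
\]
\end{proof}

\subsection{Moving away from Teichm\"uller curves}
The next lemma is needed only in genus two, to pass from the exponent
$11$ to an arbitrary $N$ while keeping the discriminant bound and $t_1$
independent of $N$. It is a one-point version of the avoidance argument
of \cite{EMM}. For $D\geq5$, let $Y_D\subset\cT$ be the set of surfaces
generating Teichm\"uller curves of discriminant at most $D$, and put
$\Delta(x)=d(x,Y_D)$. The set $Y_D$ is invariant under $G$ and $\Gamma$,
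so \eqref{eq:lip} gives
\begin{equation}\label{eq:Delta}
\Delta(x')\geq\tfrac13e^{-m}\Delta(x)
\quad\text{for every child $x'$ of $x$ at time $m$}.
\end{equation}

\begin{lem}\label{lem:avoid}
Let $g=2$. There are $m_3\geq1$ and $c_1>0$, independent of $D$, such
that every $x\in K$ has a child $x'$ at time $m_3$ with
\[
\Delta(x')\geq\min\{2\Delta(x),\,c_1D^{-2}\}.
\]
\end{lem}

\begin{proof}
For $y\in Y_D$ near $K$, each entry $\xi$ of $2\Pi_y-I$ is bounded, and
$\xi|\xi|\in D_y^{-1}\Z$ by the remark after Theorem \ref{thm:mcm}.
Distinct fractions with denominators at most $D$ differ by at least
$D^{-2}$. Hence, for $y,z\in Y_D$ near $K$,
\begin{equation}\label{eq:sep}
\Pi_y=\Pi_z\qquad\text{or}\qquad|\Pi_y-\Pi_z|\gg D^{-2}.
\end{equation}

Take $m=m_3$ large, then $c_1$ small in terms of $m$, and put
$\rho=c_1D^{-2}$. Implied constants below do not depend on $m$. If
$\Delta(x)\geq3e^m\rho$, any child will do, by \eqref{eq:Delta}.
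Otherwise choose $y\in Y_D$ with $d(x,y)<3e^m\rho$, and let $w=w(x,y)$.
Since $h(x,y)^{-1}y\in Y_D$, Lemma \ref{lem:align} gives
$\Delta(x)\ll|w|$.

Among the at least $\delta e^m/2$ good parameters of $x$, one satisfies
$|r-s_w|+e^{-m}\geq\delta/4$. Let $x'=a_mu_rx\phi$ be its child, and put
$y'=a_mu_ry\phi\in Y_D$. Then $d(x',y')\leq9e^{2m}\rho$. If $z\in Y_D$
and $d(x',z)<\rho$, then $|\Pi_z-\Pi_{y'}|\ll c_1e^{2m}D^{-2}$, so
$\Pi_z=\Pi_{y'}$ by \eqref{eq:sep}. Lemmas \ref{lem:align} and
\ref{lem:drift} now give
\[
d(x',z)\gg|\Pi_{x'}-\Pi_{y'}|\gg|w(x',y')|=|a_mu_rw\phi|
\gg e^{\sigma m}\Delta(x).
\]
For large $m$, this implies $d(x',z)\geq2\Delta(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Lift $x_0$ to a compact set $\cC\subset\cT$ that contains $K$ and
depends only on $\ell(x_0)$. Assume that (2) fails. Below, $t$ is large
in terms of $\gamma$, $\epsilon$, $\alpha$ and $\cC$ only. It suffices
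to treat $\kappa=\kappa_1$.

\smallskip\noindent\textbf{A cluster of bounded energy.}
We first find a cluster $S$ of descendants of $x_0$ at time
$\varkappa t=C_0Nt$ with
\begin{equation}\label{eq:goal}
\#S\geq e^{0.8t},\qquad E(S)\ll_\gamma1.
\end{equation}
If $g\geq3$, put $C_0=\varkappa_0$ and apply Corollary
\ref{cor:bounded} to $x_0$, with $Nt$ in place of $t$.

If $g=2$, put $C_0=\varkappa_0+2m_3$ and $D=e^{5t}$. Surfaces in $Y_D$
have lattice Veech groups, so $\Delta(x_0)\geq e^{-Nt}$. Write
\[
(\varkappa-\varkappa_0)t=T_0+nm_3,\qquad
m_0(\cC)\leq T_0<m_0(\cC)+m_3,\quad n\in\mathbb N.
\]
Then $n\geq2Nt-O_\cC(1)$. Take any child of $x_0$ at time $T_0$, and
then apply Lemma \ref{lem:avoid} $n$ times. By \eqref{eq:Delta}, we
reach a descendant $x\in K$ at time $(\varkappa-\varkappa_0)t$ with
\[
\Delta(x)\geq\min\bigl\{\tfrac13e^{-T_0}2^ne^{-Nt},\,c_1e^{-10t}\bigr\}
>e^{-11t}.
\]
So Proposition \ref{prop:closing}(b) fails for $x$, and Corollary
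\ref{cor:bounded} gives \eqref{eq:goal}.

\smallskip\noindent\textbf{Passing to a transversal.}
By Markov's inequality, at least half of the points $y\in S$ satisfy
\begin{equation}\label{eq:potential}
\sum_{y'\in S\setminus\{y\}}|w(y,y')|^{-\gamma}\ll_\gamma\#S.
\end{equation}
Put $\beta=e^{-\kappa_1t}$, and let $c_2>0$ be small in terms of $K$.
Since $\dim\cT=4g-1$, we can cover $K$ by $O(\beta^{1-4g})$ sets of
diameter at most $c_2\beta$. One of them contains a set $S_1$ of points
satisfying \eqref{eq:potential} with
\begin{equation}\label{eq:size}
\#S_1\gg\beta^{4g-1}\#S=\beta^{-1}e^{-\epsilon t/2}\,\#S.
\end{equation}
Fix $x_1\in S_1$. Then $\ell(x_1)\geq\eta_0$, as $x_1\in K$. Define
\[
w_y=A(x_1,y)^{-1}w(x_1,y)\in H^\perp_{\mathbb C}(x_1),\qquad
F=\{w_y:y\in S_1\}.
\]
We have $w_{x_1}=0$. By \eqref{eq:split},
$\Phi_y=A(x_1,y)(\Phi_{x_1}+w_y)$, so rescaling to area one gives
\[
x_1+w_y=h(x_1,y)^{-1}y.
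\]
As $y\in a_{\varkappa t}u_{[0,1]}x_0\Gamma$ and $d(x_1,y)\leq c_2\beta$,
Lemma \ref{lem:align} yields \eqref{eq:near} and \eqref{eq:on}.

Finally, $(\Phi_{x_1}+w_y)(I-\Pi_y)=0$. So for $y,y'\in S_1$,
\[
w(y,y')=A(x_1,y')\,(w_{y'}-w_y)\,(I-\Pi_y),
\]
and hence $|w(y,y')|\ll\|w_{y'}-w_y\|_{x_1}$. In particular
$y\mapsto w_y$ is injective, and $\#F=\#S_1\geq e^{t/2}$ by
\eqref{eq:goal} and \eqref{eq:size}. By \eqref{eq:potential} and
\eqref{eq:size}, every $w\in F$ satisfies
\[
\sum_{w'\in F\setminus\{w\}}\|w-w'\|_{x_1}^{-\gamma}
\ll_\gamma\#S\ll\beta e^{\epsilon t/2}\,\#F
\leq\beta\,(\#F)^{1+\epsilon}.
\]
For large $t$ the factor $\beta$ absorbs the implied constant, and we
obtain \eqref{eq:dim}. Thus (1) holds. \qed

\end{document}
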